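\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\dg}{\mathfrak{d}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\title{Obstructed deformations of\\ linear free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A linear free divisor in $\C^n$ is determined by an $n$-dimensional Lie algebra of linear vector fields and deforms as that algebra does. We show that in every dimension $n\ge 8$ these deformations can be obstructed. A toral subalgebra puts each deformation into a normal form. For divisors built from Jacobi matrices, the equations which remain define a tree of $2^{\lfloor (n-6)/2\rfloor}$ rational curves meeting in nodes. Amalgamating such divisors gives deformation spaces with components of dimensions $1$ and $m$, for any $m$. By contrast, a linear free divisor whose transversal singularities are simple is rigid.
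\end{abstract}

\section{Introduction}
Identify $\gl=\gl_n(\C)$ with the Lie algebra of linear vector fields on $\C^n$. If $\g\subset\gl$ is a subalgebra with basis $\xi_1,\dots,\xi_n$, then its \emph{determinant} is the form $f=\det(\xi_i x_j)$ of degree $n$. When $f$ is non-zero and has no repeated factor, the hypersurface $D=\{f=0\}$ is a \emph{linear free divisor} in the sense of Buchweitz and Mond, \cite{BM}. By Saito's criterion, \cite{Saito}, the $\xi_i$ are then everywhere a local basis for the vector fields tangent to $D$. In particular, $\g$ consists of all linear fields tangent to $D$, so the algebra and the divisor determine each other. Linear free divisors are therefore the points of a scheme $\calL_n$, open in the scheme of all $n$-dimensional subalgebras of $\gl$. Those with $n\le 4$ were classified by Granger, Mond, Nieto-Reyes and Schulze, \cite{GMNS}.

Let $S$ be a local Artin $\C$-algebra with maximal ideal $\m$. A \emph{deformation} of $D$ over $S$ will mean a Lie $S$-subalgebra $\g_S$ of $\gl\otimes S$ which is a direct summand and reduces to $\g$. Two are \emph{equivalent} if they are conjugate under a matrix congruent to $1$ modulo $\m$. The infinitesimal deformations form $H^1(\g,\gl/\g)$ and the obstructions lie in $H^2(\g,\gl/\g)$, cf.\ \cite{Richardson}. The complete local ring of the base of the miniversal deformation will be called the \emph{hull} of $D$. Up to a smooth factor it is the complete local ring of $\calL_n$ at $D$.

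The deformation theory of linear free divisors was developed by Torielli, \cite{Torielli}, who proved that $D$ is formally rigid whenever $\g$ is reductive.\footnote{Some hypothesis is needed. A non-rigid example in $\C^5$, due to Pike, is reported in \cite{Torielli}.} As far as we know, it has remained open whether an obstruction can actually occur, or equivalently, whether $\calL_n$ is always smooth. We show that it is singular for every $n\ge 8$. The first example is the divisor in $\C^8$ defined by
\begin{equation}\label{octic}
x\,\Delta\cdot\Bigl(w_0x^4+w_1x^3y+\Delta\bigl(w_2x^2+w_3xy+w_4(y^2+\tfrac15xz)\bigr)\Bigr),
\qquad \Delta=y^2+xz,
\end{equation}
whose hull is $\C[[u,v]]/(uv)$.

More generally, for each $n\ge 6$ we determine completely an open part of the space of isomorphism classes of linear free divisors in $\C^n$. It is a connected nodal curve with
$$2^{\lfloor (n-6)/2\rfloor}$$
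components, all rational. The singularities do not remain this mild. For every $m\ge 1$ there is a linear free divisor in $\C^{7m+6}$ with hull
\begin{equation}\label{hull}
\C[[u,v_1,\dots,v_m]]/(uv_1,\dots,uv_m),
\end{equation}
which for $m\ge2$ is neither equidimensional nor Cohen--Macaulay. We do not prove that every singularity occurs, as it does for the moduli spaces in \cite{Vakil}.

Our algebras are semidirect products of a toral subalgebra and a nilpotent ideal, and the toral part reduces their deformation problem to a few explicit equations. The divisors are obtained from $x\Delta$ by adjoining factors linear in new variables, whose coefficients are the maximal minors of a matrix of linear forms.\footnote{Adjoining such a factor to a free divisor is also the device in the tangent bundle construction of Buchweitz and Conca, \cite{BC}, where the coefficients are the partial derivatives of the given equation.} In the final section we write out the smallest cases, and show that a linear free divisor can deform only if it has a non-simple singularity in codimension two.

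\section{A toral normal form}
A toral subalgebra of $\g$ reduces the cohomology of $\g$ to its part of weight zero, cf.\ \cite{HS} and \cite[\S2]{CG}. We need a form of this reduction valid to all orders.

Let $\dg\subset\gl$ be the algebra of diagonal fields and set $\h=\g\cap\dg$. The \emph{monomials} $x_a\p_b$ are eigenvectors for $\dg$. Denote by $\gl_\alpha$ the span of those having weight $\alpha$ under $\h$. We assume that the coordinates have distinct weights under $\h$, so that $\gl_0=\dg$, and that
$$\g\;=\;\h\oplus\bigoplus_{\alpha\in\Phi}\C\,\xi_\alpha,\qquad 0\neq\xi_\alpha\in\gl_\alpha,$$
where $\Phi$ is a set of non-zero weights.

Suppose that in each $\xi_\alpha$ a \emph{leading} monomial has been chosen, and that in the various $\xi_\alpha$ altogether $n-\dim\h$ further monomials have been \emph{marked}, all of these having non-zero coefficients. To a marked monomial attach the difference $\chi\in\dg^\vee$ between its weight under $\dg$ and that of the leading monomial of the same $\xi_\alpha$. Every $\chi$ vanishes on $\h$, and we assume that the $\chi$ form a basis of $(\dg/\h)^\vee$. A deformation will be called \emph{normal} if it has the form
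$$(\h\otimes S)\oplus\bigoplus_{\alpha\in\Phi}S\,\xi_{\alpha,S},$$
where $\xi_{\alpha,S}\in\gl_\alpha\otimes S$ lifts $\xi_\alpha$ and has the same leading and marked coefficients as $\xi_\alpha$.

\begin{theorem}\label{normal}
Every deformation of $\g$ is equivalent to exactly one normal deformation. The matrices congruent to $1$ which preserve a deformation $\g_S$ are the exponentials of the elements of $\m\g_S$.
\end{theorem}

\noindent\textsc{Proof.} Choose $H\in\h$ separating the weights of $\h$ on the coordinates and also those on $\gl$, and lift it to $H_S\in\g_S$. Since $H$ has distinct eigenvalues, we may assume after an equivalence that $H_S$ is diagonal. Then $\ad H_S-\alpha(H)$ is nilpotent on $\gl_\alpha\otimes S$, so the projections onto these summands are polynomials in $\ad H_S$ and preserve $\g_S$. Therefore
$$\g_S\;=\;\h_S\oplus\bigoplus S\,\xi_{\alpha,S},\qquad \h_S\subset\dg\otimes S,\quad \xi_{\alpha,S}\in\gl_\alpha\otimes S.$$
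Each $\xi_{\alpha,S}$ is an eigenvector for $\h_S$, and its leading and marked coefficients are units, so every $\chi$ vanishes on $\h_S$. Thus $\h_S\subset\h\otimes S$, and equality holds since both are direct summands of the same rank.

Rescale $\xi_{\alpha,S}$ so that its leading coefficient is correct. Conjugation by $\exp\theta$, where $\theta\in\dg\otimes\m$, multiplies the ratio of a marked coefficient to the leading one by $\exp\chi(\theta)$. There is therefore a $\theta$, unique modulo $\h\otimes\m$, which makes the deformation normal.

Now suppose that $\g_S$ and $\g'_S=\gamma\g_S\gamma^{-1}$ are both normal, with $\gamma\equiv1$. The element $\gamma H\gamma^{-1}$ of $\g_S'$ is congruent to $H$, and $\ad H$ is invertible on $\bigoplus\C\xi_\alpha$. Conjugating successively by exponentials of elements of $\m\g'_S,\ \m^2\g'_S,\dots$, we can therefore carry it into $\h\otimes S$. It is then diagonal, congruent to $H$ and conjugate to $H$, hence equal to $H$. So after multiplication by an element of the group $\exp(\m\g_S')$, the matrix $\gamma$ commutes with $H$ and is diagonal. By the uniqueness of $\theta$ it lies in $\exp(\h\otimes\m)$. This proves both that $\g_S=\g_S'$ and the last assertion. $\Box$\medskip

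Let $X$ be the affine scheme whose coordinates are the coefficients of the $\xi_\alpha\in\gl_\alpha$ which are neither leading nor marked, and whose equations say that the span of $\h$ and the $\xi_\alpha$ is closed under the bracket. By Theorem \ref{normal}, the hull of $D$ is the complete local ring of $X$ at $\g$. Since elements of $\exp(\m\g_S)$ lift along with $\g_S$, the theorem also shows that the conjugation map $\mathrm{GL}_n\times X\to\calL_n$ is smooth at $(1,\g)$.

\section{Divisors from Jacobi matrices}\label{jacobi}
Fix $d\ge2$, set $n=d+4$, and take coordinates $x,y,z,w_0,\dots,w_d$. Write $\p_j$ for $\p/\p w_j$; terms with a negative index are to be omitted. Let $\h$ be the three-dimensional diagonal algebra under which the coordinates have the weights
$$x:\ \epsilon,\qquad y:\ \epsilon-\alpha,\qquad z:\ \epsilon-2\alpha,\qquad w_j:\ \mu+j\alpha,$$
where $\epsilon,\alpha,\mu$ is a basis of $\h^\vee$. Denote the dual basis by $h_\epsilon,h_\alpha,h_\mu$. Consider the fields
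\begin{align*}
\delta&=x\p_y-2y\p_z-\sum_{j=1}^d c_jw_j\p_{j-1},\\
\eta_j&=x\p_{j+1}-y\p_j-\lambda_jz\p_{j-1},\qquad 0\le j\le d-1,
\end{align*}
of weights $\alpha$ and $\epsilon-\mu-(j+1)\alpha$, respectively. The monomials displayed are all those having these weights. In each field take the first monomial as leading and mark the second.

The $d+1$ resulting differences $\chi$, together with the eigenvalues of a diagonal field on $x,y,w_0$, determine successively its eigenvalues on $z,w_1,\dots,w_d$. They are therefore a basis of $(\dg/\h)^\vee$, and the preceding section applies.

The $\eta_j$ commute, while
$$[\delta,\eta_j]\;=\;(c_{j+1}-1)\,x\p_j-(c_j-2\lambda_j)\,y\p_{j-1}-\lambda_jc_{j-1}\,z\p_{j-2}.$$
By its weight, this lies in the span of our fields only if it is zero when $j=0$, and is a multiple of $\eta_{j-1}$ when $j\ge1$. The conditions for a subalgebra are thus
\begin{equation}\label{c}
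c_1=1,\qquad c_{j+1}=c_j+1-2\lambda_j\quad(1\le j\le d-1),
\end{equation}
which express the $c_j$ in terms of the $\lambda_j$, and
\begin{equation}\label{E}
\lambda_j\,(c_{j-1}+2\lambda_{j-1})\;=\;\lambda_{j-1}\,c_j\qquad(2\le j\le d-1).
\end{equation}
Let $X_d$ be the scheme with coordinates $\lambda_1,\dots,\lambda_{d-1}$ defined by \eqref{E}. For $\lambda\in X_d$ denote the corresponding algebra by $\g(\lambda)$, define polynomials by
$$P_0=1,\qquad P_1=y,\qquad P_{j+1}=yP_j+\lambda_j\,xz\,P_{j-1},$$
and set
$$g_j=x^{d-j}P_j,\qquad F=\sum_{j=0}^d w_jg_j.$$

\begin{theorem}\label{family}
For every $\lambda\in X_d$, the algebra $\g(\lambda)$ defines the linear free divisor $D_\lambda=\{x\Delta F=0\}$, whose hull is the complete local ring of $X_d$ at $\lambda$. Distinct points of $X_d$ give divisors which are not linearly isomorphic.
\end{theorem}

\noindent\textsc{Proof.} The fields $h_\mu,\eta_0,\dots,\eta_{d-1}$ annihilate $x,y,z$, so the determinant is the product of those of two blocks. That of $h_\epsilon,h_\alpha,\delta$ on $x,y,z$ is
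$$\begin{vmatrix}x&y&z\\0&-y&-2z\\0&x&-2y\end{vmatrix}\;=\;2x\Delta.$$
The other is $\sum w_jM_j$, where the $M_j$ are the signed maximal minors of the $d\times(d+1)$ matrix of the $\eta_j$. The vector $(M_j)$ spans the kernel of that matrix over $\C(x,y,z)$. By the recursion for the $P_j$, the vector $(g_j)$ also lies in this kernel. Since $M_0=\pm x^d=\pm g_0$, the second block has determinant $\pm F$.

Now $F$ is linear in the $w_j$, and its coefficients $g_0=x^d$ and $g_d\equiv y^d\pmod x$ are relatively prime, so it is irreducible. Thus $x\Delta F$ has no repeated factor, and the assertion about the hull follows from Theorem \ref{normal}.

A linear isomorphism from $D_\lambda$ to $D_{\lambda'}$ must match the three factors, since their degrees are distinct. Preserving $\Delta$ up to a scalar, it preserves the span of $x,y,z$, and acts there through the group $B$ which preserves both $x$ and $\Delta$ up to scalars. Modulo scalars, $B$ is the stabilizer of a conic and one of its tangents. It is therefore connected, with Lie algebra spanned by the restrictions of $h_\epsilon,h_\alpha,\delta$.

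The derivatives of $F$ in the directions annihilated by $x,y,z$ span the space $\Gamma_\lambda=\langle g_0,\dots,g_d\rangle$, so the isomorphism matches $\Gamma_\lambda$ with $\Gamma_{\lambda'}$. However, $\delta F$ is a scalar multiple of $F$ of a different weight, hence zero. So $\delta g_j=c_jg_{j-1}$, and $\Gamma_\lambda$ is stable under $B$. It follows that $\Gamma_\lambda=\Gamma_{\lambda'}$. The $g_j$ have distinct weights and the $P_j$ are monic in $y$, so $\lambda$ and $\lambda'$ give the same $P_j$, and $\lambda=\lambda'$. $\Box$

\section{The Gegenbauer curve}\label{curve}
We now solve the equations \eqref{E}. Fix a closed point of $X_d$, work locally at that point, and write $t$ for $\lambda_1$. An index $k$ with $1\le k\le d-2$ will be called a \emph{break} of the point if $c_k$ vanishes there.

Suppose, for some $k$ with $1\le k\le d-2$, that $1+2jt$ is a unit for $1\le j\le k-1$, and that the equations \eqref{E} with $j\le k$ are equivalent to
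\begin{equation}\label{lambda}
\lambda_j\;=\;\frac{t\,c_j}{1+2(j-1)t}\qquad(j\le k).
\end{equation}
For $k=1$ this is trivially so. Induction on $j$ in \eqref{c} gives
\begin{equation}\label{cformula}
c_{j+1}\;=\;\frac{(j+1)\bigl(1+(j-2)t\bigr)}{1+2(j-1)t}\qquad(1\le j\le k).
\end{equation}
We also have
\begin{equation}\label{coefficient}
c_k+2\lambda_k\;=\;c_k\,\frac{1+2kt}{1+2(k-1)t},
\end{equation}
so the next of the equations \eqref{E} is equivalent to
\begin{equation}\label{next}
c_k\,\bigl((1+2kt)\,\lambda_{k+1}-t\,c_{k+1}\bigr)\;=\;0.
\end{equation}

If $k$ is not a break then the second factor in \eqref{next} must vanish. In that case $1+2kt$ is a unit. For if $t=-1/2k$ at the point, then \eqref{cformula} gives $c_{k+1}=(k+1)(k+2)/2$ there, and the second factor is not zero. Our hypotheses therefore hold again with $k+1$ in place of $k$.

It follows that at a point without breaks $X_d$ is a smooth curve with coordinate $t$. Conversely, all but finitely many values of $t$ give such a point. By \eqref{coefficient}, none of the quantities $c_j+2\lambda_j$ with $j\le d-2$ vanishes at it.\footnote{Setting $t=1/(2\nu+2)$ one finds $\lambda_j=j(j+2\nu-1)/\bigl(4(j+\nu)(j+\nu-1)\bigr)$. On putting $xz=-1$, the $P_j$ become the monic Gegenbauer polynomials with parameter $\nu$, cf.\ \cite[\S4.7]{Szego}.}

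Now let $k$ be the first break. Then $k\ge2$, and \eqref{cformula} shows that $1+(k-3)t$ vanishes at the point. This excludes $k=3$. It also excludes every odd $k\ge5$, since $1+2jt$ is a unit for $j=(k-3)/2$. So $k$ is even, and $t=1/(3-k)$ at the point. Conversely, when $k$ is even this value of $t$ makes neither an earlier $c_j$ nor any $1+2jt$ vanish. Set
$$u=1+(k-3)t,\qquad v=\lambda_{k+1}-\frac{t\,c_{k+1}}{1+2kt}.$$
As $c_k$ is a unit multiple of $u$, equation \eqref{next} reads
\begin{equation}\label{uv}
uv=0.
\end{equation}

When $u=0$ we have $c_k=\lambda_k=0$ and $c_{k+1}=1$. The remaining equations then say precisely that the \emph{tail} $(\lambda_{k+1},\dots,\lambda_{d-1})$ is a point of $X_{d-k}$, and one has $v=\lambda_{k+1}-1/(k+3)$. There are two cases.

If $\lambda_{k+1}\ne1/(k+3)$ at the point, then $v$ is a unit and \eqref{uv} forces $u=0$. The local ring of $X_d$ is then that of $X_{d-k}$ at the tail.

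If $\lambda_{k+1}=1/(k+3)$, then the tail has no break, for $1/(k+3)$ is not of the form $1/(3-k')$ with $k'\ge2$ even. The quantities $c_j+2\lambda_j$ with $k<j\le d-2$ are therefore units, and the remaining equations merely express $\lambda_{k+2},\dots,\lambda_{d-1}$ in terms of the earlier variables. The complete local ring is $\C[[u,v]]/(uv)$. Along the branch $u=0$ the break persists, and along the branch $v=0$ it disappears.

By induction on $d$, the breaks of a point form a set $R$ of even integers, and every set of even integers between $2$ and $d-2$ occurs. The points with given $R$ have fixed coordinates up to the last break. They are parametrized by the next coordinate, which may take all but finitely many values. Denote the closure of this locus by $C_R$. The second case above can occur only at the last break, and there it occurs for exactly one value of the parameter. This proves the following.

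\begin{theorem}\label{tree}
The scheme $X_d$ is a reduced connected curve whose only singularities are ordinary nodes. Its components are the rational curves $C_R$, where $R$ runs through the sets of even integers in $[2,d-2]$. There is one node for each non-empty $R$, and it joins $C_R$ to $C_{R\setminus\{\max R\}}$. $\Box$
\end{theorem}

The map $\mathrm{GL}_n\times X_d\to\calL_n$ is smooth, hence open, and distinct points of $X_d$ lie in distinct orbits. Since $n=d+4$, combining Theorems \ref{family} and \ref{tree} gives our main result.

\begin{theorem}\label{main}
For every $n\ge8$ there is a linear free divisor in $\C^n$ with hull $\C[[u,v]]/(uv)$. In particular, its deformations are obstructed and $\calL_n$ is singular. The connected component of $\calL_n$ containing it has at least $2^{\lfloor(n-6)/2\rfloor}$ irreducible components. $\Box$
\end{theorem}

\section{Amalgamated divisors}
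Several of the preceding divisors can be joined so that they are forced to share the parameter $\lambda_1$. Take coordinates $x,y,z,a_0,a_1,a_2$ and, for $i=1,\dots,m$, seven more, $w_{i0},\dots,w_{i4},r_i,s_i$. Give $x,y,z$ their previous weights and the others the weights
$$a_j:\ \mu+j\alpha,\qquad w_{ij}:\ \mu_i+j\alpha,\qquad r_i:\ \rho_i,\qquad s_i:\ \rho_i+\mu_i-\mu.$$
Here $\epsilon,\alpha,\mu,\mu_i,\rho_i$ are independent, so $\h$ now has dimension $2m+3$.

Let $\eta_0,\eta_1$ be the fields of \S\ref{jacobi} for $d=2$ in the variables $a_j$, with parameter $\lambda_1$. Let $\eta_{i0},\dots,\eta_{i3}$ be those for $d=4$ in the variables $w_{ij}$, with parameters $\lambda_{i1},\lambda_{i2},\lambda_{i3}$. Set
\begin{align*}
\delta&=x\p_y-2y\p_z-\sum_{j=1}^2c_ja_j\frac{\p}{\p a_{j-1}}-\sum_{i=1}^m\sum_{j=1}^4c_{ij}w_{ij}\frac{\p}{\p w_{i,j-1}},\\
\tau_i&=r_i\frac{\p}{\p s_i}+a_0\frac{\p}{\p w_{i0}}+\phi_{i1}a_1\frac{\p}{\p w_{i1}}+\phi_{i2}a_2\frac{\p}{\p w_{i2}}.
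\end{align*}
The field $\tau_i$ has weight $\mu-\mu_i$. Together with a basis of $\h$ we have $7m+6$ fields, as many as there are coordinates.

Again each field displays all the monomials of its weight, and in each we take the first as leading and mark the second. The resulting differences $\chi$, together with the eigenvalues on $x,y,a_0,w_{i0},r_i$, determine a diagonal field. So Theorem \ref{normal} applies.

The brackets of $\delta$ with the $\eta_j$ and $\eta_{ij}$ impose \eqref{c} and \eqref{E} on each set of parameters. Writing $\phi_{i0}=1$, for $j=0,1$ one has
$$[\eta_j,\tau_i]\;=\;\phi_{i,j+1}\,x\frac{\p}{\p w_{i,j+1}}-\phi_{ij}\,y\frac{\p}{\p w_{ij}}-\lambda_j\phi_{i,j-1}\,z\frac{\p}{\p w_{i,j-1}},$$
and this must be a multiple of $\eta_{ij}$. That is the case if and only if
$$\phi_{i1}=\phi_{i2}=1\qquad\text{and}\qquad\lambda_{i1}=\lambda_1.$$
Then $c_{ij}=c_j$ for $j=1,2$, from which it follows that $[\delta,\tau_i]=0$. All remaining brackets among the $\eta$'s and $\tau$'s vanish. The scheme of normal forms is therefore the fibre product of $m$ copies of $X_4$ over the line with coordinate $\lambda_1$.

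\begin{theorem}\label{amalgam}
Each point of this fibre product defines a linear free divisor in $\C^{7m+6}$. At the point where $(\lambda_{i1},\lambda_{i2},\lambda_{i3})=(1,0,\frac15)$ for all $i$, its hull is the ring \eqref{hull}.
\end{theorem}

\noindent\textsc{Proof.} Group the coordinates in the order $(x,y,z)$, $(a_j)$, $(r_i)$, $(w_{ij},s_i)$. The matrix of our fields is then block triangular. The first blocks have determinants $2x\Delta$, $\pm F$ and $r_i$, where $F=a_0x^2+a_1xy+a_2(y^2+\lambda_1xz)$.

The last block with index $i$ is that of $\eta_{i0},\dots,\eta_{i3},\tau_i$ and $h_{\mu_i}$. Let $g_{i0},\dots,g_{i4}$ be the quartics $g_j$ formed with the parameters $\lambda_{ij}$. Since $\lambda_{i1}=\lambda_1$, we have $\sum_{j\le2}a_jg_{ij}=x^2F$. So the vector $(r_ig_{i0},\dots,r_ig_{i4},-x^2F)$ is annihilated by the first five rows of the block. Its first entry $r_ix^4$ is, up to sign, the corresponding minor. The determinant of the block is therefore $\pm F_i$, where
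$$F_i\;=\;r_i\sum_{j=0}^4w_{ij}g_{ij}-s_i\,x^2F.$$
This is linear in the $w_{ij}$ and $s_i$ with relatively prime coefficients, hence irreducible. The whole determinant is a constant multiple of $x\Delta F\prod r_iF_i$, and has no repeated factor.

The point $(1,0,\frac15)$ is the node of $X_4$. By \S\ref{curve}, the equation there is $uv=0$ with $u=1-\lambda_1$. In the fibre product the coordinate $u$ is common to all factors, while each has its own $v_i$. Theorem \ref{normal} now gives \eqref{hull}. $\Box$

\section{Some examples and a criterion for rigidity}
When $d=2$ there are no equations, and we have the family in $\C^6$
$$x\,(y^2+xz)\,\bigl(w_0x^2+w_1xy+w_2(y^2+t\,xz)\bigr).$$
Its parameter can be seen along the stratum $x=y=0$. For $t\ne0,1$, a general transversal plane meets the divisor there in three smooth branches, any two of which are simply tangent. This is the unimodal singularity $J_{10}$, and $t$ measures the ratio of the curvatures of two of its branches.

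When $d=4$, one has $\lambda_2=2t(1-t)/(1+2t)$, and $X_4$ is the plane curve
$$(1-t)\,\bigl((1+2t)(1+4t)\,\lambda_3-3t\bigr)\;=\;0.$$
Along the line $t=1$ we have $P_2=\Delta$, $P_3=y\Delta$ and $P_4=\Delta\,(y^2+\lambda_3xz)$, with $\lambda_3$ arbitrary. The other component meets this line at $\lambda_3=\frac15$, which gives the divisor \eqref{octic}. Setting $t=1+\varepsilon$ and $\lambda_3=\frac15$, with $\varepsilon^2=0$, defines an infinitesimal deformation of it. This is tangent to neither component, so it does not extend to second order.

That a non-simple singularity appears already in the first example is no accident.

\begin{theorem}\label{simple}
Suppose that at a general point of each component of its singular locus, a linear free divisor $D$ is analytically the product of a plane curve singularity of type $A$, $D$ or $E$ with $\C^{n-2}$. Then $H^1(\g,\gl/\g)=0$.
\end{theorem}

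\noindent\textsc{Proof.} Let $\mathcal O$ be the polynomial ring and $J$ the ideal generated by the partial derivatives of $f$, which contains $f$. The relations among these derivatives are the vector fields annihilating $f$. They form a free module, with a basis consisting of elements of $\g$. So $\mathcal O/J$ has projective dimension at most two. Since $f$ is reduced, all its associated primes have codimension exactly two.

Let $\xi_i+\varepsilon\xi_i'$ be a basis of an infinitesimal deformation, with determinant $f+\varepsilon f_1$. Every element $\xi$ of a Lie algebra of linear fields multiplies the determinant by the constant $\operatorname{tr}\ad\xi+\operatorname{div}\xi$. If $\xi_if=b_if$, comparing coefficients of $\varepsilon$ gives $\xi_if_1-b_if_1\in J$. The $\xi_i$ are a local basis for the fields tangent to $D$, so
\begin{equation}\label{invariant}
\xi f_1-bf_1\in J\quad\text{whenever, locally, }\ \xi f=bf.
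\end{equation}

At a general point of a component of the singular locus write $f=ef_0$ and $f_1=eq$, where $e$ is a unit and $f_0$ is a weighted homogeneous polynomial in two of the local coordinates. Let $E$ be the Euler field in these two coordinates with $Ef_0=f_0$. Applied to $E$, \eqref{invariant} says that $(E-1)q\in J$. But all the weights of $E$ on the Milnor algebra of a simple singularity are less than $1$, so $q\in J$.

As $J$ has no embedded components, it follows that $f_1\in J$ globally. By its degree, $f_1=\theta f$ for a linear field $\theta$. After an equivalence the deformed determinant is therefore a constant multiple of $f$. Each $\xi_i'$ is then tangent to $D$, so lies in $\g$, and the deformation is trivial. $\Box$\medskip

We do not know whether $8$ is the smallest dimension in which obstructions occur. All the hulls found here are reduced and are defined by quadratic monomials, so one may also ask whether there is a linear free divisor which has infinitesimal deformations but lies in no non-trivial family. Beyond this is the question of whether every singularity defined over the integers occurs, up to a smooth factor, on some $\calL_n$.

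\end{document}
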